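\documentclass[prd,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-2}

\begin{document}

\title{Quantum Improved Kerr Black Holes without Cauchy Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rotating black holes by letting the running Newton coupling of asymptotically safe gravity renormalize the metric field. Deep inside the hole, the energy scale is identified with the inverse proper time left before the Cauchy horizon. The construction applies to the Kerr solution and to its known quantum improvement with consistent thermodynamics. For every nonextremal mass and spin, we prove that the resulting analytic spacetime
(i) is geodesically complete, with curvature invariants of every derivative order bounded independently of the mass and spin,
(ii) is globally hyperbolic, so that it has neither closed time-like curves nor a Cauchy horizon,
(iii) has no infinite blueshift of infalling test matter,
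(iv) obeys the first law exactly.
\end{abstract}

\maketitle

\section{Introduction}

General relativity fails inside a rotating black hole in three ways. The Kerr solution has a ring singularity, and it has closed time-like curves (CTCs)~\cite{Carter}. Before meeting either, an infalling observer crosses a Cauchy horizon, where predictability ends and perturbations are infinitely blueshifted~\cite{PI}. A satisfactory quantum corrected geometry should have bounded curvature, complete geodesics and no Cauchy horizon~\cite{Eichhorn,EFK}. It should also keep the laws of black hole thermodynamics.

In asymptotically safe gravity~\cite{Reuter}, such geometries are usually sought by inserting a running coupling $G(k)$ into a classical solution and identifying $k$ with a function of position~\cite{BR}. For Kerr black holes, a generic identification is incompatible with the first law~\cite{RT,CCIO1}. Chen, Chen, Ishibashi and Ohta~\cite{CCIO} showed that couplings of the form $G(Mr,r^2+a^2)$ preserve the first law, and gave an example in which the algebraic curvature invariants are bounded at the ring. Their criterion for removing CTCs covers only Planckian masses and spins, and the Cauchy horizon remains. They left open how singularity resolution can be reconciled with the disappearance of this horizon. Later work extended the thermodynamic analysis to charged and parameterized black holes~\cite{CIO,BCCO}.

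Other rotating models solve parts of the problem. With a nonnegative mass function, CTCs are absent as long as the region $r<0$ is omitted~\cite{Maeda,Torres}, but the inner horizon is still there, and invariants containing derivatives of the curvature can diverge~\cite{ZM}. A bounce eliminates the inner horizon only if the bounce radius exceeds it~\cite{MFL}. The model of Ref.~\cite{CGO} avoids the inner horizon but keeps an integrable singularity. Black holes with a single horizon or with a complete interior have been built in spherical symmetry~\cite{BF,FZ,LYKK,LL}.

The constructions closest to ours use a conformal factor. Bambi, Modesto and Rachwa\l~\cite{BMR} sent the Kerr ring to infinite distance in this way. Franzin, Liberati, Mazza and Vellucci~\cite{FLMV} did the same for the disk $r=0$, with a factor that keeps the geodesic equations separable, and made the inner horizon degenerate. In both cases the Cauchy horizon is part of the spacetime. We borrow the separable form of the factor from Ref.~\cite{FLMV}. It is also a classical fact that causally well behaved spacetimes can be made causally complete by some conformal factor~\cite{Seifert,Clarke,Beem}. Those theorems give no control of the curvature or of the symmetries.

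In this paper we give an explicit answer to the question of Ref.~\cite{CCIO}. We find a scale identification for the renormalization of the metric field that moves the Cauchy horizon to infinite affine distance, while a single length $\ell$ bounds the curvature and all of its derivatives, for all nonextremal masses and spins. The thermodynamics of Ref.~\cite{CCIO} is retained. To our knowledge, no earlier rotating black hole has been shown to be complete and globally hyperbolic with such a bound. As in Refs.~\cite{BR,CCIO}, the improvement is a prescription at the level of solutions and is not derived from an effective action. The geometric results are exact and do not depend on this interpretation.

The plan is as follows. Section~\ref{sec:2} introduces the field renormalization. In Sec.~\ref{sec:3} we choose the scale identification and construct the spacetime. Its properties are established in Sec.~\ref{sec:4} and discussed in Sec.~\ref{sec:5}. Appendix~\ref{app:A} proves the curvature bound, and Appendix~\ref{app:B} gives a variant whose exterior is exactly Kerr.

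\section{Asymptotically Safe Gravity}\label{sec:2}

We set $c=\hbar=1$, neglect the cosmological constant, and use the running coupling~\cite{BR}
\begin{equation}\label{Gk}
G(k)=\frac{G_0}{1+\omega G_0k^2},\qquad \omega>0 .
\end{equation}
Its anomalous dimension $\eta=d\ln G/d\ln k$ tends to the fixed point value $-2$ as $k\to\infty$.

At fixed $k$, the running can be absorbed into the normalization of the metric:
\begin{equation}\label{Z}
\frac{\sqrt{-g}\,R}{G(k)}=\frac{\sqrt{-\hat g}\,\hat R}{G_0},\qquad
\hat g_{ab}=Z\,g_{ab},\qquad Z=\frac{G_0}{G(k)}=1+\omega G_0k^2 .
\end{equation}
Thus $Z$ is a wave function renormalization, and $\hat g$ measures lengths in running Planck units. The role of such a rescaling in the flow equation is discussed in Ref.~\cite{KO}, and Weyl rescalings by a running coupling were used for another purpose in Ref.~\cite{RW}. Our prescription is to make $k$ position dependent in $Z$ and to take $\hat g$ as the physical metric. We call $g$ the seed. It may be the classical solution, or a solution in which the coupling has already been improved.

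\section{Field Renormalization for Kerr Black Holes}\label{sec:3}

\subsection{Seed metrics}

In Boyer--Lindquist coordinates the seed is
\begin{equation}\label{seed}
g=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\varphi\right)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2
+\frac{\sin^2\theta}{\Sigma}\left(a\,dt-(r^2+a^2)d\varphi\right)^2 ,
\end{equation}
with
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2+a^2-w,\qquad w=2Mr\,G(r).
\end{equation}
Here $G(r)$ is analytic for $r>0$, satisfies $0<G\le G_0$, and equals $G_0+O(1/r)$ at infinity with the usual falloff of derivatives. We write $m=G_0M$ and $\gamma_j=r^jG^{(j)}(r)/G_0$, and assume the following.
\begin{itemize}
\item[(S1)] $\Delta$ has simple zeros $0<r_-<r_+$. It is negative between them and positive for $r>r_+$.
\item[(S2)] $m\le r_+$, and $|\gamma_j|\le c_j$ for every $j$, with constants $c_j$ independent of $r$, $M$ and $a$.
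\end{itemize}
The Kerr solution with $0<|a|<m$ clearly qualifies. So does every nonextremal black hole of Ref.~\cite{CCIO}, for which
\begin{equation}\label{GCCIO}
G(r)=\frac{G_0(Mr)^p(r^2+a^2)}{(Mr)^p(r^2+a^2)+\tilde\omega G_0},\qquad p>0,\quad \tilde\omega>0 .
\end{equation}
Indeed, in this case
\begin{equation}\label{fdef}
\Delta=\frac{(r^2+a^2)f}{f+2mr},\qquad f=r^2+a^2-2mr+\tilde\omega G_0(Mr)^{-p}.
\end{equation}
The function $f$ is strictly convex and tends to $+\infty$ at both ends of $r>0$. A nonextremal black hole therefore satisfies (S1), and $f'(r_+)>0$ gives $r_+>m$. With $q=r^2/(r^2+a^2)$ we have $r\partial_r\gamma_0=\gamma_0(1-\gamma_0)(p+2q)$ and $r\partial_rq=2q(1-q)$. Each $\gamma_j$ is thus a polynomial in $\gamma_0,q\in[0,1]$ with coefficients depending only on $p$, which gives (S2).

\subsection{Scale identification}

We first recall why a coupling $G(r)$ alone cannot remove the inner horizon. If the invariants are bounded on the equatorial plane, the three curvature scalars~\eqref{scalars} force $G=O(r^3)$ as $r\to0$~\cite{TF}. Then $\Delta>0$ at small $r$, and a nonextremal black hole must have an inner zero $r_-$. Since $r$ is an affine parameter on the principal null geodesics for every $G(r)$, they reach $r_-$ after a finite interval.

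For Schwarzschild black holes, $k$ is usually taken to be the inverse distance to $r=0$~\cite{BR}, which is where the Cauchy development ends. With rotation the Cauchy development ends at $r_-$ instead. We therefore define
\begin{equation}
x=r-r_-,\qquad \delta=r_+-r_-,\qquad B=1+\frac{\delta}{x},
\end{equation}
and choose
\begin{equation}\label{k}
k^2=\frac{\xi^2B}{\Sigma},
\end{equation}
with $\xi$ a positive number. In the Kerr interior, the proper time left before $r_-$ at fixed $(t,\theta,\varphi)$ is $\tau\simeq2\sqrt{\Sigma x/\delta}$ for small $x$, so $k\simeq2\xi/\tau$. As $a\to0$, Eq.~\eqref{k} becomes $\xi^2(r+2m)/r^3$, which is of the form used in Ref.~\cite{BR}. The improved metric is
\begin{equation}\label{ghat}
\boxed{\;\hat g=Zg,\qquad Z=\frac{\Psi}{\Sigma},\qquad
\Psi=\Sigma+\ell^2\left(1+\frac{r_+-r_-}{r-r_-}\right),\qquad r>r_-\;}
\end{equation}
where $\ell^2=\omega\xi^2G_0$. On and outside the event horizon $0<Z-1\le2\ell^2/r^2$, for all spins.

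The principal null geodesics of $\hat g$ have affine parameter $\int Z\,dr$. For a general power $Z\propto k^{-\eta}\propto x^{\eta/2}$, this diverges at $r_-$ if and only if $\eta\le-2$. The fixed point value is exactly the threshold for their completeness.

\subsection{Extension across the event horizon}

Let
\begin{equation}\label{kappa}
\kappa=\frac{\Delta'(r_+)}{2(r_+^2+a^2)},\qquad \Omega=\frac{a}{r_+^2+a^2}.
\end{equation}
Since $w(r_+)=r_+^2+a^2$, the function $2\kappa w/\Delta$ has residue one at $r_+$. Hence the equation $F'=2\kappa wF/\Delta$ has an analytic solution on $r>r_-$ with a simple zero at $r_+$ and $F/\Delta>0$. It is strictly increasing. It tends to $-\infty$ at $r_-$, where $2\kappa w/\Delta$ has a negative residue, and to $+\infty$ at infinity, where $w/\Delta\simeq2m/r$.

We take as spacetime $\mathcal M=\mathbb R^2\times S^2$, with coordinates $(U,V)$ on $\mathbb R^2$ and $(\theta,\varphi_+)$ on $S^2$. The equation $UV=-F(r)$ defines $r$ as an analytic function on all of $\mathcal M$. In each open quadrant we set
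\begin{equation}
|U|=\sqrt{|F|}\,e^{-\kappa t},\qquad |V|=\sqrt{|F|}\,e^{\kappa t},\qquad \varphi_+=\varphi-\Omega t .
\end{equation}
These are Kruskal-type coordinates adapted to the Kerr--Schild time. The quadrant $U<0<V$ is the exterior and $U,V>0$ is the black hole interior.

For a covector $p$, let $E=-p_t$, $L=p_\varphi$ and $P=(r^2+a^2)E-aL$. The inverse of~\eqref{seed} is given by
\begin{equation}\label{inv}
\Sigma\,g^{-1}(p,p)=\Delta p_r^2-\frac{P^2}{\Delta}+|p|^2_{S^2}-2aEL+a^2E^2\sin^2\theta ,
\end{equation}
where $|p|^2_{S^2}=p_\theta^2+L^2/\sin^2\theta$. In the new coordinates,
\begin{equation}
\varepsilon\equiv E-\Omega L=\kappa(Up_U-Vp_V),\qquad
p_r=\frac{\kappa w}{\Delta}(Up_U+Vp_V).
\end{equation}
It follows that $\Delta p_r^2=(w^2/\Delta)(\varepsilon^2-4\kappa^2Fp_Up_V)$ and $P-w\varepsilon=\Delta\varepsilon+\Omega L(r^2-r_+^2)$. Therefore
\begin{equation}\label{invK}
\Sigma\,g^{-1}(p,p)=-b\,p_Up_V-\left(\varepsilon+\Omega L\,\frac{r^2-r_+^2}{\Delta}\right)(P+w\varepsilon)
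+|p|^2_{S^2}-2aEL+a^2E^2\sin^2\theta ,
\end{equation}
with $b=4\kappa^2w^2F/\Delta>0$. Every term is analytic on $T^*\mathcal M$. The volume form is $\Sigma\Delta/(2\kappa^2wF)$ times the standard one on $\mathbb R^2\times S^2$, so~\eqref{invK} is nondegenerate also on $UV=0$. Since $Z$ is analytic and positive, $\hat g$ is an analytic Lorentzian metric on $\mathcal M$.

\section{Complete Quantum Improved Kerr Black Holes}\label{sec:4}

We now show that, for every $\ell>0$ and every seed satisfying (S1) and (S2), the spacetime $(\mathcal M,\hat g)$ has the following properties.
\begin{itemize}
\item[(i)] All time-like, null and space-like geodesics are complete. Any scalar formed by contracting curvature tensors and their covariant derivatives, of dimension $(\text{length})^{-N}$, is bounded by $C\ell^{-N}$. The constant $C$ depends only on the scalar and on the $c_j$.
\item[(ii)] It is globally hyperbolic, and it has no extension even as a continuous Lorentzian manifold.
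\item[(iii)] The energy of any causal geodesic remains bounded as $r\to r_-$. So does the comoving average of the energy density of any conserved test matter obeying the dominant energy condition.
\item[(iv)] Its mass, angular momentum, temperature and angular velocity are those of the seed. In particular, the first law holds for the Kerr seed and for the seeds~\eqref{GCCIO}.
\end{itemize}

\subsection{Resolving singularity}

Normalize a geodesic by $\hat g^{-1}(p,p)=-\mu$ with $\mu\in\{1,0,-1\}$. In the parameter $\sigma$ defined by $d\lambda=\Psi d\sigma$, where $\lambda$ is affine, it follows the flow of
\begin{equation}
H=\tfrac12\left[\Sigma\,g^{-1}(p,p)+\mu\Psi\right]
\end{equation}
on $H=0$. Because $\Psi$ is a sum of functions of $r$ and of $\theta$, Eq.~\eqref{inv} separates. Besides $E$ and $L$, the quantity
\begin{equation}\label{K}
K=|p|^2_{S^2}-2aEL+a^2E^2\sin^2\theta+\mu a^2\cos^2\theta
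\end{equation}
is conserved, and
\begin{equation}\label{radial}
\Psi^2\left(\frac{dr}{d\lambda}\right)^2=P^2-\Delta\left[K+\mu(r^2+\ell^2B)\right].
\end{equation}
Both statements come from identities on phase space, so they hold on $UV=0$ by continuity.

Near $r_-$ the right side of~\eqref{radial} is bounded, since $\Delta B$ is, while $\Psi\ge\ell^2\delta/x$. At large $r$ it is $O(r^4)$, while $\Psi\ge r^2$. Along each geodesic we therefore have
\begin{equation}
\left|\frac{d\ln x}{d\lambda}\right|\le\text{const}.
\end{equation}
On a bounded interval of $\lambda$, the radius stays in a compact subset of $(r_-,\infty)$, and $\sigma$ is bounded.

It remains to exclude an escape along the horizons. On the same interval, Eq.~\eqref{K} bounds $|p|_{S^2}$. The constraint $H=0$ and Eq.~\eqref{invK} then bound $p_Up_V$. Now $H$ depends on $z=(U,V,p_U,p_V)$ only through $UV$, $p_Up_V$ and $\varepsilon$, which are quadratic in $z$. Hamilton's equations thus take the form $dz/d\sigma=\mathsf A(\sigma)z$. The entries of $\mathsf A$ are constant multiples of the derivatives of $H$ with respect to these three quantities, and they are bounded. By Gr\"onwall's inequality $z$ is bounded. The geodesic stays in a compact subset of $T^*\mathcal M$ and can be continued. This proves completeness, including for geodesics that meet the axis or the bifurcation sphere.

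For the curvature we use the orthonormal frame $\hat e^a=\sqrt Z\,e^a$, where the $e^a$ are read off from the four squares in~\eqref{seed} and $e^0$ is the time-like one. Appendix~\ref{app:A} shows that the components in this frame satisfy
\begin{equation}\label{bound}
\left|\hat\nabla^n\widehat{\rm Riem}\right|\le C_n\left(\frac{B}{\Psi}\right)^{(n+2)/2}\le\frac{C_n}{\ell^{\,n+2}},\qquad n=0,1,2,\dots,
\end{equation}
with $C_n$ depending only on $n$ and the $c_j$. The frame is defined off the horizons and the axis, and the bound on scalars extends to these sets by continuity. This completes (i). It gives the limiting curvature condition, in the form stated in Ref.~\cite{Maeda}, to all orders in derivatives.

For the Kerr seed the final state of the interior is simple. With $u=\ln Z$,
\begin{equation}
\hat R_{ab}=-\nabla_a\nabla_bu+\tfrac12\nabla_au\nabla_bu-\tfrac12\left(\Box u+\nabla_cu\nabla^cu\right)g_{ab}.
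\end{equation}
Near $r_-$ the function $u+\ln x$ is smooth and $\Delta\simeq-\delta x$. Using~\eqref{hessr}, we find
\begin{equation}\label{late}
\hat R_{ab}=\frac{1}{2\ell^2}\left(\hat g_{ab}-\hat e^1_a\hat e^1_b\right)+O(\sqrt x),
\end{equation}
where $\hat e^1\propto dt-a\sin^2\theta\,d\varphi$. The Weyl components tend to zero as $1/Z$. The curvature thus approaches that of $\mathbb R\times dS_3$ with radius $2\ell$, whatever the mass and spin.

\subsection{Closed time-like curves and Cauchy horizon}

For a covector $p=p_UdU+p_VdV$ we have $L=0$ and $E=\varepsilon$, and~\eqref{invK} reduces to
\begin{equation}
\Sigma\,g^{-1}(p,p)=-b\,p_Up_V-(w+\Sigma)\,\varepsilon^2 .
\end{equation}
This is negative whenever $p_U,p_V>0$. In particular,
\begin{equation}
\mathcal T=U+V
\end{equation}
has a time-like gradient everywhere, and we orient time so that it increases to the future. There are consequently no closed causal curves, for any value of the parameters.

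The covectors with $p_U,p_V>0$ form a connected set, so all of them are positive on future directed causal vectors. Taking limits, we see that $U$ and $V$ are separately nondecreasing on future directed causal curves. Hence no signal from $U\ge0$ reaches the exterior, and $U=0$ is its event horizon.

Suppose that $\mathcal T$ is bounded above on a future directed causal curve. After any initial point, $U$ and $V$ are then both bounded, and the curve stays in a compact set. On that set $d\mathcal T(v)\ge c|v|$ for all future directed causal vectors $v$, where $|\cdot|$ is an auxiliary Riemannian norm and $c>0$. The curve has finite length and therefore a future endpoint. The same argument applies to the past. Thus $\mathcal T$ takes every real value exactly once on each inextendible causal curve, and all its level sets are Cauchy surfaces.

A smooth, time oriented, globally hyperbolic and time-like geodesically complete spacetime has no continuous Lorentzian extension~\cite{GLS}. Together with (i), this proves (ii). In particular, a Cauchy horizon cannot be recovered by extending the metric in low regularity.

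\subsection{Blueshift in the interior}

Fix $r_1\in(r_-,r_+)$ and consider the part $r_-<r\le r_1$ of the black hole interior. Constants in this subsection may depend on the black hole and on $r_1$. We have
\begin{equation}
\hat g=-N^2dr^2+h_{ij}dx^idx^j,\qquad N^2=\frac{\Psi}{|\Delta|},\qquad
\sqrt h=Z^{3/2}\sqrt{\Sigma|\Delta|}\,\sin\theta ,
\end{equation}
with $x^i=(t,\theta,\varphi)$. Both $\Psi|\Delta|$ and $x\sqrt h/\sin\theta$ are bounded above and below by positive constants.

Let $\Gamma=N|dr/d\lambda|$ be the energy of a causal geodesic measured by the observers normal to the slices. Equation~\eqref{radial} gives
\begin{equation}
\Gamma^2=\frac{P^2}{\Psi|\Delta|}+\frac{K+\mu(r^2+\ell^2B)}{\Psi},
\end{equation}
which is bounded. In the seed, by contrast, $\Gamma^2$ diverges as $1/x$ unless $P(r_-)=0$. The rest frame of a time-like geodesic differs from $\hat e^a$ by a Lorentz transformation with entries at most $\Gamma$. By~\eqref{bound}, the curvature and all its derivatives are then bounded in a parallelly propagated frame, along the entire infinite future of the geodesic.

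Next let $T^{ab}$ be smooth, conserved with respect to $\hat g$, and subject to the dominant energy condition. Denote its energy and momentum densities on the slices by $\varrho$ and $j^i$. Energy conservation reads
\begin{equation}\label{cons}
-\partial_r(\sqrt h\,\varrho)+\partial_i(N\sqrt h\,j^i)=-\sqrt h\left(\Lambda_{ij}T^{ij}+j^i\partial_iN\right),\qquad \Lambda_{ij}=-\tfrac12\partial_rh_{ij}.
\end{equation}
The orthonormal components of $\Lambda$ are $-(\Sigma/\Delta)\nabla_i\nabla_jr-\frac12\delta_{ij}\partial_r\ln Z$, with the Hessian taken in the frame $e^a$ of the seed. From~\eqref{hessr}, with $\Delta'/\Delta=1/x+O(1)$ and $\partial_r\ln Z=-1/x+O(1)$, we obtain
\begin{equation}\label{Lambda}
\Lambda_{ij}=\frac{1}{2x}\,{\rm diag}(0,1,1)+O(x^{-1/2}).
\end{equation}
The zero entry is the key point. The growth of $Z$ cancels the contraction along $e^1$, which causes the classical blueshift.

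The spatial gradient of $N$ is bounded, and the energy condition bounds every orthonormal component of $T^{ab}$ by $\varrho$. The right side of~\eqref{cons} is therefore at most $(x^{-1}+Cx^{-1/2})\sqrt h\,\varrho$.

For $r_2\in(r_-,r_1)$, integrate~\eqref{cons} over $r_2\le r\le r_1$, $|t|\le t_0-v(r_1-r)$, with $v$ so large that the lateral boundaries are space-like. The flux leaving through them is nonnegative. Apply Gr\"onwall's inequality and let $t_0\to\infty$. As $x^{-1/2}$ is integrable, $x\int\varrho\sqrt h\,d^3x$ is bounded by a constant times its value at $r_1$, and the constant does not depend on $r_2$. Equivalently,
\begin{equation}\label{energy}
\int_{r}\varrho\,\sin\theta\,dt\,d\theta\,d\varphi\;\le\;C\int_{r_1}\varrho\,\sin\theta\,dt\,d\theta\,d\varphi
\qquad\text{for all } r\in(r_-,r_1].
\end{equation}
Whenever the right side is finite, this proves (iii). In the seed the same inequality is false: a pulse of radiation along the principal null congruence has $\varrho\propto1/|\Delta|$.

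\subsection{Black hole thermodynamics}

Since $Z=1+O(r^{-2})$, the asymptotic charges remain $M$ and $J=Ma$. The vector $\chi=\partial_t+\Omega\partial_\varphi$ is a Killing vector of $\hat g$. On the horizon $\chi^2=0$, so
\begin{equation}
\nabla_a(Z\chi^2)=Z\,\nabla_a\chi^2=-2\kappa\,Z\chi_a .
\end{equation}
The surface gravity is therefore the constant $\kappa$ of~\eqref{kappa}, an instance of its conformal invariance~\cite{JK}. An angle dependent coupling inside $\Delta$ spoils either the regularity of the horizon or the zeroth law~\cite{CCIO}. The angle dependence of $Z$ does neither.

For completeness we verify the first law, which for the seeds is the result of Ref.~\cite{CCIO}. Write $\Delta=D(X,\mathcal A)$ with $X=Mr$ and $\mathcal A=r^2+a^2$. On the horizon,
\begin{equation}
T=\frac{\kappa}{2\pi}=\frac{MD_X+2r_+D_{\mathcal A}}{4\pi\mathcal A},\qquad
dM-\Omega\,dJ=\frac{2r_+dX-M\,d\mathcal A}{2\mathcal A},
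\end{equation}
and $D_XdX+D_{\mathcal A}d\mathcal A=0$. Hence $dM-\Omega\,dJ=2\pi T\,dX/D_{\mathcal A}$. Equation~\eqref{fdef} gives $D_{\mathcal A}=1-\tilde\omega/(2X^{p+1})>0$ on the horizon, so
\begin{equation}
dM=T\,dS+\Omega\,dJ,\qquad S=2\pi\int^{Mr_+}\frac{dX}{1-\tilde\omega/(2X^{p+1})}.
\end{equation}
This proves (iv).

The Kerr seed corresponds to $\tilde\omega=0$, with $S=\pi(r_+^2+a^2)/G_0$. In terms of the physical horizon area $\hat A=\oint Z\,dA$, this is
\begin{equation}
S=\frac{\hat A}{4G_0}-2\pi\omega\xi^2\left(1+\frac{a^2}{r_+^2}\right)\frac{r_+}{a}\arctan\frac{a}{r_+}.
\end{equation}
The correction to the area law lies between $-\pi^2\omega\xi^2$ and $-2\pi\omega\xi^2$ for all masses and spins.

\section{Conclusion}\label{sec:5}

We have shown that singularity resolution, exact thermodynamics and the absence of a Cauchy horizon are compatible for rotating black holes. The metric~\eqref{ghat} keeps the temperature and entropy found in Ref.~\cite{CCIO}. It replaces finiteness of the algebraic invariants by geodesic completeness and a uniform bound on invariants of all orders. It removes CTCs for every nonextremal mass and spin, and it is globally hyperbolic. The ring and the acausal region are not part of the spacetime, because the interior expands forever before $r_-$ is reached.

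Several limitations should be kept in mind. The identification~\eqref{k} is a choice, and no field equation selects it. The estimate~\eqref{energy} concerns test matter, so it shows that the blueshift driving mass inflation is absent but does not prove nonlinear stability. Exactly extremal seeds are not covered. The factor $Z$ becomes large near $r_-$ even when the classical curvature there is small, which amounts to assuming that the blueshift sets the quantum scale. Finally, the null convergence condition is violated, as~\eqref{late} shows and as Penrose's theorem requires~\cite{Penrose}. Deriving such an interior from an effective action, and following its formation in a rotating collapse, are the natural next problems.

\appendix

\section{Geometric Invariant Quantities}\label{app:A}

Here we prove~\eqref{bound}. The idea is to express the curvature through a set of uniformly bounded functions that is closed under differentiation. Throughout, $r>r_-$, $y=a\cos\theta$ and $Y=a^2-y^2$, and $C$ denotes constants depending only on the $c_j$.

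\subsection{Bounded functions}

Define
\begin{equation}
s_1=\frac{r}{\sqrt\Sigma},\quad s_2=\frac{y}{\sqrt\Sigma},\quad s_3=\frac xr,\quad s_4=\frac1B,\quad s_5=\frac{\Sigma}{\Psi},\quad
s_6=\frac{m}{rB},\quad s_7=\frac{a^2}{r^2B},\quad \Delta_j=\frac{x^{j-2}\Delta^{(j)}}{B}.
\end{equation}
Clearly $|s_1|,\dots,|s_5|\le1$. Since $m/r\le(r_-+\delta)/r\le B$, we have $s_6\le1$. Since $a^2\le w(r_-)\le2mr$, we have $s_7\le2$. For $j\ge2$,
\begin{equation}
\Delta^{(j)}=2\delta_{j2}-2mr^{1-j}(\gamma_j+j\gamma_{j-1}),\qquad
\Delta_j=2\delta_{j2}s_4-2s_6s_3^{j-2}(\gamma_j+j\gamma_{j-1}),
\end{equation}
so these $\Delta_j$ are bounded.

We claim that $|\Delta'|\le C(x+\delta)=CxB$. If $r_-\ge\delta$, then $m\le r_+\le2r$, so $|\Delta''|\le C$. The claim follows because $\Delta'$ vanishes somewhere in $(r_-,r_+)$. If $r_-<\delta$, then $r\le x+\delta$ and $m\le2\delta$, and it follows from $\Delta'=2r-2m(\gamma_0+\gamma_1)$. Integrating from $r_-$ gives $|\Delta|\le Cx^2B$. Thus $\Delta_1$ and $\Delta_0$ are bounded as well.

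Let $\mathcal P$ be the set of polynomials in the $s_i$, $\gamma_j$ and $\Delta_j$ with numerical coefficients. Each element is bounded independently of $M$, $a$ and $\ell$. Moreover, $\mathcal P$ is closed under $D_1=x\partial_r$ and $D_2=\sqrt\Sigma\,\partial_y$, as one sees from
\begin{gather}
D_1\ln r=s_3,\qquad D_1\ln x=1,\qquad D_1\ln B=s_4-1,\qquad D_1\ln\Sigma=2s_1^2s_3,\qquad D_2\ln\Sigma=2s_2,\nonumber\\
D_2s_2=1-s_2^2,\qquad D_i\ln\Psi=s_5D_i\ln\Sigma+(1-s_5)D_i\ln B,\label{closure}\\
D_1\gamma_j=s_3(j\gamma_j+\gamma_{j+1}),\qquad D_1\Delta_j=(j-1-s_4)\Delta_j+\Delta_{j+1}.\nonumber
\end{gather}

\subsection{Derivatives in the seed geometry}

Introduce the forms
\begin{align}
\Theta_1&=(dt-a\sin^2\theta\,d\varphi)\wedge dr, &
\Theta_2&=\sin\theta\,d\theta\wedge\left((r^2+a^2)d\varphi-a\,dt\right),\nonumber\\
\vartheta_1&=\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi), &
\vartheta_2&=\frac{a\sin^2\theta}{\Sigma}\left(a\,dt-(r^2+a^2)d\varphi\right).
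\end{align}
Up to signs, $\Theta_1=e^0\wedge e^1$ and $\Theta_2=e^2\wedge e^3$, while $\vartheta_1$ and $\vartheta_2$ are the contractions of $\Theta_1$ with $dr$ and of $\Theta_2$ with $dy$. The metrics $g_1$ and $g_2$ on the two planes, with $g=g_1+g_2$, are up to signs the squares of $\Theta_1$ and $\Theta_2$. Evaluating $-\Gamma^r_{ab}$ and $-\Gamma^y_{ab}$ gives
\begin{align}
\nabla\nabla r&=\left(\frac{\Delta'}{2\Sigma}-\frac{r\Delta}{\Sigma^2}\right)g_1+\frac{r\Delta}{\Sigma^2}\,g_2-\frac{2y}{\Sigma}\,dr\,dy-\frac{2r}{\Sigma}\,\vartheta_1\vartheta_2,\label{hessr}\\
\nabla\nabla y&=\frac{yY}{\Sigma^2}\,g_1-\left(\frac{y}{\Sigma}+\frac{yY}{\Sigma^2}\right)g_2-\frac{2r}{\Sigma}\,dr\,dy+\frac{2y}{\Sigma}\,\vartheta_1\vartheta_2,\label{hessy}
\end{align}
where products of one-forms are symmetrized.

For arbitrary $\Delta(r)$, the two-form $\Pi=r\Theta_1+y\Theta_2$ is a closed conformal Killing--Yano tensor~\cite{FKK}:
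\begin{equation}
\nabla_c\Pi_{ab}=g_{ca}t_b-g_{cb}t_a,\qquad t_a\,dx^a=\vartheta_2-\vartheta_1 .
\end{equation}
Its dual is $\Pi^*=y\Theta_1-r\Theta_2$ up to orientation, so $\Theta_1=(r\Pi+y\Pi^*)/\Sigma$ and $\Theta_2=(y\Pi-r\Pi^*)/\Sigma$. The volume form is $\pm\Theta_1\wedge\Theta_2$. Differentiating, we see that $\nabla\Theta_i$ is linear in $dr/\sqrt\Sigma$ and $dy/\sqrt\Sigma$, with coefficients polynomial in $s_1,s_2,g,g^{-1},\Theta_1,\Theta_2$.

The Riemann tensor of~\eqref{seed} has only components of zero boost and spin weight in this frame~\cite{GG,TF}. It is thus a combination of products of $g$, $\Theta_1$ and $\Theta_2$. The coefficients are linear in the scalar curvature $R$, the eigenvalue $\Phi$ of the traceless Ricci tensor, and the real and imaginary parts of the Weyl scalar $W$. The expressions of Refs.~\cite{TF,CCIO} become, up to sign conventions,
\begin{gather}
R=\frac{B}{\Sigma}\,2s_6(\gamma_2+2\gamma_1),\qquad
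\Phi=\frac{B}{\Sigma}\,\frac{s_6}{2}\left(\gamma_2+2\gamma_1-4s_1^2\gamma_1\right),\nonumber\\
W=\frac{B}{\Sigma}\,\frac{s_6}{6}\left[\gamma_2+2\gamma_1-6(\gamma_1+\gamma_0)\zeta+12\gamma_0\zeta^2\right],\qquad \zeta=s_1(s_1-is_2).\label{scalars}
\end{gather}
Note that $Bs_6=m/r$, so these formulas hold for any $G(r)$ and all $r>0$.

\subsection{Counting degrees}

Assign degree zero to $\mathcal P$, $g$, $g^{-1}$, $\Theta_1$ and $\Theta_2$. Assign degree one to $\nu_1=dr/x$ and $\nu_2=dy/\sqrt\Sigma$, and degree two to the scalar $B/\Sigma$. A tensor has degree $n$ if it is a finite sum of contracted products of these objects, each of total degree $n$. The only nonzero frame components of $\nu_1$ and $\nu_2$ have squares
\begin{equation}
\frac{|\Delta|}{\Sigma x^2}=\frac B\Sigma\,|\Delta_0|,\qquad
\frac{Y}{\Sigma^2}=\frac B\Sigma\left(s_1^2s_7-s_2^2s_4\right).
\end{equation}
A tensor of degree $n$ therefore has components $O\big((B/\Sigma)^{n/2}\big)$ in the frame $e^a$, uniformly in the parameters.

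The derivative $\nabla$ raises the degree by one. For a function $\phi$ we have $d\phi=(D_1\phi)\nu_1+(D_2\phi)\nu_2$, so~\eqref{closure} settles the case of $\mathcal P$ and of $B/\Sigma$. For $\Theta_i$ we use $dr/\sqrt\Sigma=s_1s_3\nu_1$. For $\nu_1$ and $\nu_2$ we need $\nabla\nabla r/x$ and $\nabla\nabla y/\sqrt\Sigma$ to have degree two. In~\eqref{hessr} and~\eqref{hessy}, the coefficients of $g_1$ and $g_2$ are then built from
\begin{equation}
\frac{\Delta'}{\Sigma x}=\frac B\Sigma\Delta_1,\quad
\frac{r\Delta}{\Sigma^2x}=\frac B\Sigma s_1^2s_3\Delta_0,\quad
\frac{y}{\Sigma^{3/2}}=\frac B\Sigma s_2s_4,\quad
\frac{yY}{\Sigma^{5/2}}=\frac B\Sigma s_2\left(s_1^2s_7-s_2^2s_4\right).
\end{equation}
The remaining terms are bilinear in $\nu_1$ and $\nu_2$, with coefficients proportional to $s_2$, $s_1$, $s_1^2s_3$ and $s_1s_2s_3$. All of them have degree two.

By~\eqref{scalars}, the Riemann tensor of the seed has degree two. By~\eqref{closure}, $d\ln Z$ has degree one, and so does the difference of the connections $\hat\nabla$ and $\nabla$. Hence $\hat R^a{}_{bcd}$ has degree two, and its $n$-th derivative with respect to $\hat\nabla$ has degree $n+2$. Passing to the frame $\hat e^a$ multiplies the components of this tensor by $Z^{-(n+2)/2}$. Since $Z\Sigma=\Psi\ge\ell^2B$, we obtain~\eqref{bound}.

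\section{A Variant with an Exact Kerr Exterior}\label{app:B}

If analyticity is given up, the modification can be confined to the interior. Take the Kerr seed with $m\ge\ell$. Let $\beta$ be a fixed smooth function with $0\le\beta\le1$, equal to one on $(-\infty,1/4]$ and to zero on $[1/2,\infty)$, and set
\begin{equation}
Z=1+\frac{\ell^2B}{\Sigma}\,\beta(x/\delta).
\end{equation}
The function $\Psi=Z\Sigma$ is still separable, is unchanged near $r_-$, and satisfies $\Psi\ge r^2$. The proofs of completeness and of (ii)--(iv) therefore go through with $B$ replaced by $\beta B$ in the radial equation.

The curvature bound is unchanged for $x\le\delta/4$. For $x\ge\delta/4$ we have $B\le5$ and $r\ge r_+/4\ge\ell/4$, so $\ell^2B/\Sigma\le80$. In this region we add $\ell^2B/\Sigma$ and the functions $(x/\delta)^j\beta^{(j)}(x/\delta)$ to the generators of $\mathcal P$, with $s_5=1/Z$. The enlarged set is bounded, is closed under $D_1$ and $D_2$, and contains $D_i\ln Z$. Together with $B/\Psi\le80/\ell^2$, this gives~\eqref{bound} with new constants.

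This spacetime is exactly vacuum Kerr on and outside the event horizon. All energy conditions hold there, and $S=\hat A/4G_0$ without correction. For $m\ge\ell$ and $0<|a|<m$ it thus meets the five geometric criteria C1--C5 of Ref.~\cite{Maeda}, with absence of singularities understood as geodesic completeness, and in addition it has no Cauchy horizon.

\end{document}
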